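\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\claim}{\smallskip\noindent{\bf Claim:\ }}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\RP}{{\mathbb{RP}}}

\begin{document}
\title{Harmonic algebraic surfaces and their ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which surfaces in $\R^3$ are, up to isotopy, unions of components
of the nonsingular zero set of a harmonic polynomial. Such a surface is tame and,
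by the maximum principle, has no compact component. We prove that these conditions
are sufficient, so that the genus, the knotting and the nesting of the ends can
all be prescribed. The same holds in $\R^n$ for hypersurfaces with spherical ends.
Using families of noncrossing matchings, we also show that the entire zero set of
a harmonic polynomial can be a connected surface of any genus, with any nonempty
system of circles at infinity.
\end{abstract}

\maketitle

%===========================================================================

\section*{Introduction}

Gauss's 1799 proof of the Fundamental Theorem of Algebra rests on the shape of
the curves $\Re f=0$ and $\Im f=0$, where $f$ is a complex polynomial. These
curves have no ovals, so when they are nonsingular each is described by a
noncrossing matching of its ends. Martin, Savitt and Singer \cite{MSS} proved that
every noncrossing matching occurs, and they found all possible pairs. Eremenko,
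Jakobson and Nadirashvili \cite{EJN} classified the singular curves as well. In the
plane, then, the maximum principle is the only restriction that harmonicity places
on the topology of a nonsingular algebraic curve.

Our subject is the same problem in space, where a surface can have handles and
can be knotted. Two kinds of results are available. For \emph{homogeneous}
harmonic polynomials on $\R^3$, the zero set is a cone over a curve on the sphere.
Extending work of Lewy \cite{Lewy}, it is shown in \cite{EJN} that every nonempty
antipodally symmetric system of disjoint circles arises. For \emph{entire} harmonic
functions, Enciso and Peralta-Salas \cite{EPS}, motivated by a problem of Rubel,
proved that every nonsingular algebraic hypersurface without compact components
can be carried by a diffeomorphism of $\R^n$ onto a union of components of a
harmonic zero set. Their functions come from an infinite process of approximation,
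and truncating them does not solve the problem for polynomials. A Taylor polynomial
reproduces the hypersurface in a large ball, but outside the ball its ends
may join one another or the rest of the zero set.

To state our results, let $B_r$ be the closed ball of radius $r$ about the origin of
$\R^n$, where $n\ge3$, and put $B=B_1$ and $S=\partial B$. A \emph{neat} hypersurface
is a compact smooth hypersurface $M\subset B$ that is transverse to $S$ and has
$\partial M=M\cap S$. A hypersurface $Z\subset\R^n$ \emph{has type $M$} if some
orientation-preserving diffeomorphism from $\R^n$ to the interior of $B$ carries
$Z$ onto $M\setminus\partial M$. We then call $Z$ \emph{tame}. If $Z$ is properly
embedded and transverse to the spheres $|x|=r$ for all $r\ge r_1$, then it has the
type of $Z\cap B_{r_1}$, rescaled. (Integrate a vector field tangent to $Z$ with
radial component $1$.) In particular, any union of components of a nonsingular
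algebraic hypersurface is tame. Here and below, a zero set is \emph{nonsingular}
if the gradient does not vanish on it.

We say that $M$ has \emph{spherical ends} if $\partial M$ is isotopic in $S$ to a
disjoint union of round $(n-2)$-spheres, nested in any way. By the Schoenflies
theorem, every neat surface in dimension $n=3$ has spherical ends.

\begin{mainthm}\label{thm:A}
Let $M\subset B$ be a nonempty neat hypersurface with spherical ends. The following
are equivalent:
\begin{enumerate}
\item every component of $M$ has nonempty boundary;
\item there is a harmonic polynomial on $\R^n$ whose zero set is nonsingular and
has a union of connected components of type $M$.
\end{enumerate}
In particular, \emph{(1)} and \emph{(2)} are equivalent for every nonempty neat
surface in the $3$-ball.
\end{mainthm}

Thus a tube tied in any knot is a component of a harmonic algebraic surface. In
higher dimensions, so is the stereographic image of any closed connected
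hypersurface of the $n$-sphere, projected from one of its points.

Like Nash's theorem on algebraic models of manifolds \cite{Nash},
Theorem~\ref{thm:A} allows additional components. Our second result excludes them,
at the price of giving up control of the knotting.

\begin{mainthm}\label{thm:B}
Let $L$ be a nonempty finite union of disjoint smooth circles in the $2$-sphere, and
let $g\ge0$. There is a harmonic polynomial on $\R^3$ whose entire zero set is
nonsingular and has the type of a connected surface of genus $g$ with boundary $L$.
\end{mainthm}

The antipodal symmetry of the homogeneous case therefore leaves no trace. For
instance, $L$ may consist of three unnested circles. This system is not isotopic to
a symmetric one, because none of the three circles has its two sides alike.

The difficulty in Theorem~\ref{thm:A} is to preserve the ends all the way to
infinity with finitely many coefficients. In Section~\ref{section:waves} we
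construct spherical harmonics of arbitrarily high degree that vanish very near a
\emph{fixed} system of spheres. In Section~\ref{section:main} we use them to
continue the ends of a local solution, which proves Theorem~\ref{thm:A}.
Section~\ref{section:families} turns one-parameter families of Gauss's curves into
harmonic surfaces and proves Theorem~\ref{thm:B}. Section~\ref{section:remarks}
treats pairs of surfaces and lists what remains open.

%===========================================================================

\section{Spherical harmonics adapted to a system of spheres}\label{section:waves}

Put $\lambda=(n-2)/2>0$ and $r=|x|$. Given points $a_1,\dots,a_k\in S$, let
$\theta_i(x)\in[0,\pi]$ be the angle between $x$ and $a_i$. A zonal harmonic centered
at $a_i$ vanishes on round spheres, and its amplitude is proportional to
$(\sin\theta_i)^{-\lambda}$. Since the amplitude is large near the center, a zonal
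harmonic can control a small sphere while hardly disturbing a larger one. The
first lemma makes this precise.

\begin{lemma}\label{lemma:place}
Any finite union of disjoint round $(n-2)$-spheres in $S$ is isotopic to a disjoint
union $L$ of spheres $L_i=\{x\in S:\theta_i=\delta_i\}$, $1\le i\le k$, with
$0<\delta_i<\pi/2$ and with the following properties:
\begin{enumerate}
\item none of the points $\pm a_j$ lies on $L$;
\item the numbers $1,\delta_1/\pi,\dots,\delta_k/\pi$ are linearly independent over $\Q$;
\item there are $b_1,\dots,b_k>0$ such that, with $A_i=b_i(\sin\delta_i)^{-\lambda}$,
$$\sum_{j\ne i}b_j(\sin\theta_j)^{-\lambda}<\frac{A_i}{10}\qquad\text{on }L_i.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point of $S$ off the given spheres, and let $D_i$ be the closed cap that is
bounded by the $i$th sphere and avoids this point. Any two caps are nested or
disjoint. Number them so that $D_j\subset D_i$ implies $j\ge i$.

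Suppose that $L_1,\dots,L_{i-1}$ have been placed and satisfy (1)--(3) among
themselves, and that the remaining spheres are still round. The cap $D_i$ meets
none of $L_1,\dots,L_{i-1}$. Choose $a_i$ in its interior so that $a_i\ne\pm a_j$
and $-a_i\notin L_j$ for all $j<i$. For small $\delta$, shrink $D_i$ onto the cap
$\{\theta_i\le\delta\}$ by an isotopy that is supported near $D_i$ and acts on $D_i$
by M\"obius transformations. All the spheres stay round.

Put $b_i=\delta^{\lambda/2}$ and let $\delta\to0$. On the earlier spheres the new term
$b_i(\sin\theta_i)^{-\lambda}$ tends uniformly to $0$. On the new sphere the earlier
terms remain bounded, while $b_i(\sin\delta)^{-\lambda}\to\infty$. So we may take for
$\delta_i$ any sufficiently small $\delta$ that satisfies (2).
\end{proof}

Fix such a system $L$. Near the cone over $L_i$ we use spherical coordinates
$(r,\theta_i,\omega)$ with axis $a_i$, where $\omega$ ranges over an $(n-2)$-sphere.
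Write $\partial_i=\partial/\partial\theta_i$. For a large integer $d$, define the thin
conical region
$$W_i=\Big\{x\ne0:\ |\theta_i-\delta_i|\le\frac1{2d}\Big\},$$
with \emph{walls} $W_i^\pm=\{\theta_i=\delta_i\pm\frac1{2d}\}$.

\begin{prop}\label{prop:wave}
Let $s_1,\dots,s_k\in\{1,-1\}$. There are constants $c,C>0$ such that, for infinitely
many $d$, some homogeneous harmonic polynomial $Y$ of degree $d$ satisfies
\begin{gather}
s_i\,\partial_iY\ge c\,r^d\ \text{ on }W_i,\qquad
\pm s_iY\ge c\,r^d\ \text{ on }W_i^\pm\qquad(1\le i\le k),\label{eq:signs}\\
|Y|+|\nabla Y|\le C\,d^{\,n}r^{d-1}\quad\text{on }B.\label{eq:small}
\end{gather}
\end{prop}

\begin{proof}
Let $C_d^\lambda$ be the Gegenbauer polynomial, and put
$$G_d(\theta)=\frac{\Gamma(\lambda)}{2^{1-\lambda}d^{\lambda-1}}\,C_d^\lambda(\cos\theta),
\qquad \psi(\theta)=(d+\lambda)\theta-\frac{\lambda\pi}{2}.$$
Each $r^dG_d(\theta_j)$ is a homogeneous harmonic polynomial. Darboux's asymptotic
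formula \cite[Theorem~8.21.8]{Szego} and the identity
$(C_d^\lambda)'=2\lambda C_{d-1}^{\lambda+1}$ give
\begin{equation}\label{eq:darboux}
G_d(\theta)=\frac{\cos\psi(\theta)}{(\sin\theta)^{\lambda}}+O(d^{-1}),\qquad
\frac{G_d'(\theta)}{d}=-\frac{\sin\psi(\theta)}{(\sin\theta)^{\lambda}}+O(d^{-1}),
\end{equation}
uniformly on compact subsets of $(0,\pi)$. Set
$$Y=r^d\sum_{j=1}^k s_jb_j\,G_d(\theta_j).$$
Since $|C_d^\lambda|\le C_d^\lambda(1)=O(d^{2\lambda-1})$ on $[-1,1]$, we have
$G_d=O(d^\lambda)$ and $G_d'=O(d^{\lambda+2})$ on all of $[0,\pi]$. This proves
\eqref{eq:small}.

By Kronecker's theorem and Lemma~\ref{lemma:place}(2), there are infinitely many $d$
for which every $\psi(\delta_i)$ is within $1/20$ of $-\pi/2$ modulo $2\pi$. Take such a
$d$, sufficiently large. On $W_i$ write $\theta_i=\delta_i+t/d$, with $|t|\le1/2$. Then
$\psi(\theta_i)\equiv-\pi/2+t+e$ with $|e|\le1/10$. Hence
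$$-\sin\psi(\theta_i)\ge\cos(0.6)>0.8\ \text{ on }W_i,\qquad
\pm\cos\psi(\theta_i)\ge\sin(0.4)>0.38\ \text{ on }W_i^\pm.$$
We have $|\partial_i\theta_j|\le1$. So by \eqref{eq:darboux} and
Lemma~\ref{lemma:place}(1),(3), on $W_i\cap S$ the terms with $j\ne i$ contribute at most
$A_i/10+o(1)$ in absolute value to each of $Y$ and $\partial_iY/d$. Therefore
$s_i\partial_iY\ge dA_i/2$ on $W_i\cap S$, and $\pm s_iY\ge A_i/4$ on $W_i^\pm\cap S$.
Homogeneity now gives \eqref{eq:signs}.
\end{proof}

%===========================================================================

\section{The realization theorem}\label{section:main}

We first outline the proof of Theorem~\ref{thm:A}. It begins as in the treatment
of compact level sets in \cite{EPS}: the Cauchy--Kovalevskaya theorem gives a harmonic
function $u$ near $M$ that vanishes on $M$, and $u$ is approximated by a harmonic
polynomial $p$. We then add the polynomial $Y$ of Proposition~\ref{prop:wave}, with $d$
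much larger than the degree of $p$. Inside the unit ball $Y$ is negligible, and along
the cones $W_i$ outside it $Y$ overwhelms $p$. In the thin shell where the two compete,
they will have the same signs on the walls of $W_i$.

For this to work, the zeros of $p$ must be located to within $o(1/d)$, although $d$
exceeds the degree of $p$. The qualitative Runge theorem does not provide such
accuracy. We use the following theorem of Bagby and Levenberg \cite{BL}; see also the
survey \cite[Section~6]{Lev}.

\begin{thm}\label{thm:BL}
Let $K\subset\R^n$ be a compact set with connected complement, and let $u$ be harmonic
in a neighborhood of $K$. There are $C>0$, $0<\beta<1$ and harmonic polynomials $p_N$ of
degree at most $N$ such that $\sup_K|u-p_N|\le C\beta^N$ for all $N$.
\end{thm}

Let $M$ satisfy condition (1) of Theorem~\ref{thm:A}. After an isotopy of $B$, we may
assume that $\partial M$ is the system $L$ of Lemma~\ref{lemma:place}. We replace $M$ by
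an analytic hypersurface that meets $S$ at right angles, exactly along $L$.

\begin{lemma}\label{lemma:local}
There are $\epsilon>0$ and a polynomial $f$, not necessarily harmonic, such that
$\Sigma=\{f=0\}\cap B_{1+2\epsilon}$ has the following properties.
\begin{enumerate}
\item The gradient of $f$ does not vanish on $\Sigma$, and $\Sigma\cap B$ is isotopic to $M$.
\item In the shell $|r-1|\le2\epsilon$, the set $\Sigma$ is the disjoint union of $k$ smooth
graphs $\theta_i=\varphi_i(r,\omega)$, and $\varphi_i=\delta_i+O((r-1)^2)$.
\item For small $\eta>0$, the set $K=\{|f|\le\eta\}\cap B_{1+2\epsilon}$ has connected
complement, and there is a harmonic function $u$ near $K$ whose zero set in $K$ is
$\Sigma$ and whose gradient does not vanish on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$f_0(x)=\prod_{i=1}^k\Big(a_i\cdot x-\frac{1+r^2}{2}\cos\delta_i\Big).$$
The $i$th factor vanishes where
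$\cos\theta_i=\big(1+\frac{(r-1)^2}{2r}\big)\cos\delta_i$. So for small $\epsilon$, the zero
set of $f_0$ in the shell $|r-1|\le3\epsilon$ is nonsingular and consists of disjoint graphs
as in (2). Isotope $M$, fixing its boundary, so that it agrees with this set for
$r\ge1-3\epsilon$, and extend it by this set to $B_{1+3\epsilon}$.

A ball is simply connected, so the extended hypersurface is the nonsingular zero set
of a smooth function $F$. On the shell, which is connected, $F/f_0$ is smooth and nowhere
zero. Multiplying $F$ by a nowhere zero function, we arrange that $F=f_0$ for
$|r-1|\le2\epsilon$. Then $(F-f_0)/(1-r^2)^2$ is smooth. Approximate it in $C^1$ by a
polynomial $f_1$, and let
$$f=f_0+(1-r^2)^2f_1.$$
This polynomial is as close to $F$ in $C^1$ as we wish, and $f-f_0$ vanishes to second
order on $S$. Properties (1) and (2) follow.

The zero set of $f$ is an analytic hypersurface near the compact set $\Sigma$. By the
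Cauchy--Kovalevskaya theorem, the problem $\Delta u=0$ with $u=0$ and $\nabla u=\nabla f$ on
this hypersurface has unique local analytic solutions. They patch to a solution near
$\Sigma$, which has the stated properties on $K$ when $\eta$ is small. For small $\eta$, the
set $K$ also deformation retracts onto $\Sigma$. Every component of $\Sigma$ has nonempty
boundary, so $H^{n-1}(K)=0$. By Alexander duality, $\R^n\setminus K$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A compact component of a nonsingular zero set bounds a bounded domain. By the maximum
principle, this cannot happen for a nonzero harmonic polynomial. Hence (2) implies (1).

Assume (1), and take $f,\Sigma,K,u$ from Lemma~\ref{lemma:local}. Put
$$K'=\{|f|\le\eta/2\}\cap B_{1+\epsilon},$$
a compact subset of the interior of $K$. The derivative $\partial_iu$ does not vanish on
$L_i$; let $s_i$ be its sign there. Let $d$ and $Y$ be as in Proposition~\ref{prop:wave}, and
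put
$$N=\lfloor\sqrt d\rfloor,\qquad \tau=d^{-2/3}.$$
From now on $d$ is sufficiently large, and no constant depends on $d$.

Let $p_N$ be given by Theorem~\ref{thm:BL}. By Sard's theorem, $p_N+Y$ has a regular value
$\kappa$ with $|\kappa|\le\beta^N$. Define
$$p=p_N-\kappa,\qquad h=p+Y.$$
Then $h$ is a harmonic polynomial of degree $d$ with nonsingular zero set. The interior
gradient estimate for the harmonic function $p-u$ gives
\begin{equation}\label{eq:approx}
|p-u|+|\nabla(p-u)|=O(\beta^N)=O(d^{-2})\qquad\text{on }K'.
\end{equation}
In particular, $p$ and its partial derivatives are polynomials of degree at most $N$ that
are uniformly bounded on a fixed ball in $K'$. Chebyshev's bound for the growth of a
polynomial, applied on the lines through the center of that ball, yields a constant $C_1$
with
\begin{equation}\label{eq:growth}
|p|+|\nabla p|\le(C_1r)^N\qquad\text{for }r\ge1.
\end{equation}
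Note also that $W_i\cap\{1-2\tau\le r\le1+\epsilon'\}$ lies in $K'$ for some fixed
$\epsilon'\in(0,\epsilon]$, because $f$ vanishes on $L_i$.

\claim For $r\ge1-2\tau$, we have $s_i\partial_ih>0$ on $W_i$ and $\pm s_ih>0$ on $W_i^\pm$.

\smallskip
By \eqref{eq:signs}, these inequalities hold for $Y$. We consider three ranges of $r$.

Suppose first that $|r-1|\le2\tau$. Then $\varphi_i=\delta_i+O(d^{-4/3})$, so the zeros of $u$
in $W_i$ are at angular distance at least $1/(4d)$ from both walls. Here $s_i\partial_iu$ is
bounded below by a constant $c_1>0$. It follows that $\pm s_iu\ge c_1/(4d)$ on $W_i^\pm$. By
\eqref{eq:approx}, the polynomial $p$ satisfies the inequalities of the claim, and so does
$p+Y$.

Suppose next that $1+2\tau\le r\le1+\epsilon'$. Then $p$ and $\partial_ip$ are bounded on
$W_i$ by \eqref{eq:approx}, whereas $r^d\ge(1+2\tau)^d\to\infty$. The claim follows from
\eqref{eq:signs}.

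Finally, suppose that $r\ge1+\epsilon'$. By \eqref{eq:growth}, both $|p|$ and $|\partial_ip|$
are at most $r(C_1r)^N$, and
$$\frac{r(C_1r)^N}{r^d}\le\frac{C_1^N}{(1+\epsilon')^{d-N-1}}\longrightarrow0.$$
Again \eqref{eq:signs} applies, and the claim is proved.

\smallskip
By the claim and the implicit function theorem, the zero set of $h$ in
$W_i\cap\{r\ge1-2\tau\}$ is a smooth graph $\theta_i=\Phi_i(r,\omega)$ that does not touch
the walls. Call it $Z_i$. It is transverse to the spheres about the origin.

We turn to the region $V=K'\cap B_{1-\tau}$. By \eqref{eq:small}, both $Y$ and $\nabla Y$ are
$O(d^{\,n}e^{-d^{1/3}})$ there. Together with \eqref{eq:approx}, this gives
$$|h-u|+|\nabla(h-u)|=O(d^{-2})\qquad\text{on }V.$$
So for $0\le t\le1$, the zero set of $u+t(h-u)$ in $V$ is nonsingular, lies within
$O(d^{-2})$ of $\Sigma$, avoids $\{|f|=\eta/2\}$, and is transverse to the sphere $r=1-\tau$.
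These zero sets form an isotopy in $B_{1-\tau}$ from $\Sigma\cap B_{1-\tau}$ to
$Z_0=\{h=0\}\cap V$. Moreover, every point of $Z_0$ with $r\ge1-2\tau$ satisfies
$\theta_i=\delta_i+O(d^{-4/3})$ for some $i$. Hence $Z_0$ agrees with $Z_1\cup\dots\cup Z_k$
in the shell $1-2\tau\le r\le1-\tau$.

Put $Z=Z_0\cup Z_1\cup\dots\cup Z_k$. This set is closed. It is also open in $\{h=0\}$,
because each of its points is interior either to $V$ or to some $W_i\cap\{r\ge1-2\tau\}$. So
$Z$ is a union of components of $\{h=0\}$. It is transverse to all spheres of radius at least
$1-\tau$ about the origin, and therefore has the type of $Z_0$, rescaled. By
Lemma~\ref{lemma:local}(1),(2), it has type $M$.
\end{proof}

%===========================================================================

\section{Surfaces swept out by harmonic curves}\label{section:families}

We now write $\R^3=\C\times\R$, with height coordinate $z$. A family of complex polynomials
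$Q_z(\zeta)$ defines a surface $\Re Q_z(\zeta)=0$ whose horizontal slices are harmonic curves.
The function $\Re Q_z(\zeta)$ is seldom harmonic in all three variables. The next proposition
corrects this without changing the surface, even at infinity.

\begin{prop}\label{prop:transfer}
Let $m,J\ge1$ and $Q_z(\zeta)=\zeta^m+\sum_{j<m}q_j(z)\zeta^j$, where each $(1+z^2)^Jq_j(z)$
is a complex polynomial of degree at most $2J$. Suppose that the surface
$\{\Re Q_z(\zeta)=0\}\subset\C\times\R$ and the limiting curve $\{\Re Q_\infty(\zeta)=0\}$ are
nonsingular. Then an orientation-preserving diffeomorphism of $\R^3$ carries this surface
onto the nonsingular zero set of a harmonic polynomial.
\end{prop}

Near the vertical axis we argue by rescaling, as is done for spherical harmonics in
\cite{EJN}. Far from the axis, the harmonic correction of the leading coefficient could
vanish and create new topology. We prevent this by twisting the family, so that the leading
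coefficient has all its zeros in the upper half-plane.

For a polynomial $a(z)$ and $j\ge0$, put
$$E_j[a](z,t)=\sum_{l\ge0}\frac{(-t^2/4)^l\,a^{(2l)}(z)}{l!\,(j+1)(j+2)\cdots(j+l)}.$$
The planar Laplacian of $w^j|w|^{2l}$ is $4l(l+j)w^j|w|^{2l-2}$. Hence $w^jE_j[a](z,|w|)$ is a
complex-valued harmonic polynomial on $\C\times\R$.

\begin{lemma}\label{lemma:nonzero}
For $D\ge1$ there are distinct real numbers $x_1,\dots,x_D$ such that
$$E_m[(z-i)^D](z,t)=\prod_{l=1}^D(z-i-x_lt).$$
For $z\in\R$ and $t\ge0$, this product has modulus at least $c\,(|z-i|+t)^{D-1}$, where $c>0$
depends only on $m$ and $D$.
\end{lemma}

\begin{proof}
The homogeneous harmonic polynomial $w^mE_m[z^D](z,|w|)$ is a constant multiple of
$w^mr^DC_D^{m+1/2}(z/r)$. The Gegenbauer polynomial has $D$ distinct zeros in $(-1,1)$, so
$E_m[z^D](z,t)=\prod_l(z-x_lt)$ with distinct real $x_l$. The formula follows, because $E_m$
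commutes with translations of $z$. Every factor has modulus at least $1$. Any two factors
are independent linear forms in $(z-i,t)$, so all but at most one have modulus at least a
fixed multiple of $|z-i|+t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Put $q_m=1$ and $v=|z-i|$, and define
$$\mu=\frac{(z-i)^{J+1}}{(z+i)^J},\qquad \rho=(1+z^2)^{Jm},\qquad \alpha_j=\rho\,\mu^jq_j.$$
Then $|\mu|=v$ and $|\rho\mu^j|=v^{D_j}$, where $D_j=2Jm+j$. Each $\alpha_j$ is a polynomial of
degree at most $D_j$, and $\alpha_m=(z-i)^D$ with $D=D_m$. For a large parameter $\Lambda$, consider
the harmonic polynomial
$$h(w,z)=\Re\sum_{j=0}^m\Lambda^jw^jE_j[\alpha_j](z,|w|).$$
The substitution $\zeta=\Lambda\mu(z)w$ is an orientation-preserving diffeomorphism of
$\C\times\R$. In the new coordinates,
$$\frac h\rho=\Re\sum_{j=0}^m\tilde q_j\,\zeta^j,\qquad
\tilde q_j=\frac{E_j[\alpha_j](z,|w|)}{\rho\mu^j}.$$
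The coefficients $\tilde q_j$ depend only on $z$ and $|\zeta|$.

We first examine large $|\zeta|$. Put $s=|w|/v=|\zeta|/(\Lambda v^2)$. The bound
$|\alpha_j^{(2l)}|\le Cv^{D_j-2l}$ and Lemma~\ref{lemma:nonzero} give
$$|\tilde q_j|\le C(1+s)^{D-1}\quad(j<m),\qquad |\tilde q_m|\ge\frac{c\,(1+s)^{D-1}}{v},$$
with constants independent of $\Lambda$. The product formula also gives an $s_0>0$ such that
$|\tilde q_m|\ge1/2$ for $s\le s_0$. So the ratios $|\tilde q_j/\tilde q_m|$ are bounded for
$s\le s_0$. For $s\ge s_0$ they are at most $C'v\le C'|\zeta|/(\Lambda s_0)$. Hence there is an
$R$ such that, for all large $\Lambda$,
\begin{equation}\label{eq:dominate}
\sum_{j<m}|\tilde q_j|\,|\zeta|^j\le\tfrac1{10}\,|\tilde q_m|\,|\zeta|^m\qquad\text{for }|\zeta|\ge R.
\end{equation}
We take $R$ so large that the same inequality holds for the $q_j$.

On a horizontal circle of constant $|\zeta|\ge R$, the function $h/\rho$ is a trigonometric
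polynomial in $\arg\zeta$. By \eqref{eq:dominate}, it and its derivative cannot vanish together.
So the zero set of $h$ is transverse to all these circles, and the same holds for $\Re Q$.
Flowing along a horizontal vector field tangent to the zero set, we see in both cases that the
pair formed by $\C\times\R$ and the zero set is diffeomorphic, preserving orientation, to its part
in $\{|\zeta|<R\}\times\R$.

It remains to compare these two parts. We have
$$\tilde q_j-q_j=\sum_{l\ge1}\Lambda^{-2l}|\zeta|^{2l}\,r_{jl}(z),$$
a finite sum in which $r_{jl}$ is a constant multiple of $\alpha_j^{(2l)}/((1+z^2)^l\rho\mu^j)$.
These rational functions, like the $q_j$, have no poles on $\RP^1=\R\cup\{\infty\}$. Thus $h/\rho$
extends smoothly to the solid torus $\{|\zeta|\le R\}\times\RP^1$, where it converges to $\Re Q$ in
$C^1$ as $\Lambda\to\infty$. The zero set of $\Re Q$ in the solid torus is nonsingular and transverse
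to the boundary, to the disk $z=\infty$, and to their intersection. For large $\Lambda$, the two zero
sets therefore differ by an isotopy of the solid torus that preserves this disk. Removing the disk
and the boundary completes the proof.
\end{proof}

We also need the planar realization theorem in its singular form \cite[Theorem~1.3]{EJN}:
\emph{a finite forest properly embedded in the plane, with $2m$ unbounded ends and with all
vertices of even degree, is carried by a homeomorphism of the plane onto $\{\Re Q=0\}$ for some
polynomial $Q$ of degree $m$.}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $m$ be the number of circles in $L$, and suppose first that $m\ge2$. The regions of
$S\setminus L$ are the vertices of a tree whose edges are the circles, and this tree determines $L$
up to isotopy. Every tree with $m$ edges is also the adjacency tree of the faces of some noncrossing
matching $\sigma$, drawn as $m$ disjoint arcs in a disk. For this $\sigma$, the system $L$ is isotopic
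to the \emph{double} of $\sigma$, obtained by gluing two copies of the disk along their boundary.

In each face of $\sigma$, list the bordering arcs in cyclic order, and pinch each arc to the next at
one point near their neighboring ends, leaving out one such pair. The $m+1$ faces have $2m$ sides in
all, so there are $m-1$ pinches. They connect the $m$ arcs. The result is a tree $\Gamma$ with $2m$
ends and $m-1$ vertices of degree four, and smoothing its vertices suitably returns $\sigma$.

By the theorem just quoted, we may assume that $\Gamma=\{\Re Q=0\}$, where $Q$ has degree $m$. After a
linear change of variable, $Q$ is monic. Its critical points $c_1,\dots,c_{m-1}$ are the vertices of
$\Gamma$, and they are simple. Let $\ell_i$ be the polynomial of degree $m-2$ that equals $1$ at $c_i$
and vanishes at the other $c_j$. For small $t\in\R^{m-1}$, the polynomial
$$Q^t=Q+\sum_it_i\ell_i$$
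has one critical point near each $c_i$. The real part of the corresponding critical value is an
analytic function $v_i(t)=t_i+O(|t|^2)$. When no $v_i(t)$ vanishes, the curve $\Re Q^t=0$ is obtained
from $\Gamma$ by smoothing each vertex according to the sign of $v_i(t)$. Let $e_i=\pm1$ be the signs
that give $\sigma$.

Put $N_1=g+1$ and $N_i=1$ for $i>1$. Choose monic real polynomials $P_i$ of degree $2N_i$ with simple
real zeros, and define
$$\phi_i(z)=\frac{e_iP_i(z)}{(1+z^2)^{N_i}},\qquad Q_z=Q^{\eta\phi(z)},$$
with $\eta>0$ small. As $\eta\to0$, the function $v_i(\eta\phi(z))/\eta$ converges to $\phi_i$ in
$C^1(\RP^1)$. So it has exactly $2N_i$ zeros, all simple, and it has sign $e_i$ at $\infty$. At the $i$th
critical point of $Q_z$, the partial derivative of $\Re Q_z$ with respect to $z$ equals
$\frac{d}{dz}v_i(\eta\phi(z))$. It follows that the surface $Z=\{\Re Q_z(\zeta)=0\}$ is nonsingular, and
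that the critical points of $z$ on $Z$ are $2(m-1)+2g$ nondegenerate saddles. The curve $\Re Q_\infty=0$
is nonsingular and has matching $\sigma$.

Take a large solid cylinder $\{|\zeta|\le R,\ |z|\le T\}$. The surface $Z$ is transverse to the
horizontal circles $|\zeta|=\mathrm{const}\ge R$ and to the horizontal planes with $|z|\ge T$. So it has
the type of its part $M$ inside the cylinder, with corners rounded. The boundary of $M$ consists of a
copy of $\sigma$ on the top, another on the bottom, and $2m$ nearly vertical arcs. It is therefore
isotopic to $L$.

Away from the vertices, each edge of $\Gamma$ gives a vertical strip in $M$, and the four strips at
$c_i$ are joined at a saddle. Since $\Gamma$ is connected, so is $M$. Finally,
$$\chi(M)=m-\big(2(m-1)+2g\big)=2-2g-m,$$
so $M$ has genus $g$. Proposition~\ref{prop:transfer} now gives the required polynomial.

For $m=1$ there is an explicit example. Let $\nu=2g+1$, and put
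$$h(x,y,z)=xz+\Re\prod_{l=1}^{\nu}(y-l-ix).$$
This polynomial is harmonic. Its zero set is nonsingular, since $\partial h/\partial z=x$ and the zeros of
$h(0,y,z)=\prod_l(y-l)$ are simple. The zero set consists of graphs over the half-planes $x>0$ and $x<0$,
glued along the $\nu$ vertical lines $x=0$, $y=l$. It is connected and has Euler characteristic $2-\nu$.
Each graph, together with these lines, is an ideal $\nu$-gon whose sides occur in the order of increasing
$y$. As $x\to0$ with $y\notin\{1,\dots,\nu\}$, the heights of the two graphs tend to opposite infinities,
so the two polygons traverse each line in opposite directions. The gluing therefore identifies the $l$th
ideal vertex of one polygon with the $(l\pm1)$st ideal vertices of the other, with indices modulo $\nu$.
As $\nu$ is odd, all the ideal vertices are identified. The surface has one end and genus $g$.
\end{proof}

%===========================================================================

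\section{Pairs of surfaces and open questions}\label{section:remarks}

The main theorem of \cite{MSS} concerns two curves at once. Our method gives a statement of this kind in
space, provided that the intersection is compact.

\begin{remark}
Let $M_1,M_2$ be nonempty transverse neat surfaces in the $3$-ball, with disjoint boundaries and without
closed components. Apply Lemma~\ref{lemma:place} to $\partial M_1\cup\partial M_2$, and carry out
Section~\ref{section:main} for each surface, with the same small $\epsilon$. The resulting surfaces
are disjoint and transverse to the spheres about the origin for $r\ge1-\epsilon$. In $B_{1-\epsilon}$ they
are as $C^1$-close as we wish to the repositioned $M_1$ and $M_2$. Transverse intersections are stable, so
a single diffeomorphism gives them the types $M_1$ and $M_2$ simultaneously.
\end{remark}

Three questions are left open by our arguments.

\begin{enumerate}
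\item Can the extra components in Theorem~\ref{thm:A} be removed? The method of
Section~\ref{section:families} cannot do this in general. Each complementary region of a surface
constructed there meets every horizontal plane in a union of open disks, which rules out, for example, a
knotted tube.

\item Does Theorem~\ref{thm:A} hold for arbitrary ends when $n\ge4$? The essential use of roundness is in
Proposition~\ref{prop:wave}. We do not know whether every closed hypersurface of $S$ is isotopic to one
that admits such a sequence of spherical harmonics.

\item What is the least degree in which a given type occurs? For curves it is half the number of ends.
Our proof gives no useful bound for a knotted surface, because the degree depends on the rate $\beta$ in
Theorem~\ref{thm:BL}.
\end{enumerate}

\end{document}
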